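\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\us}{\underline{s}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\fm}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
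\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\depth}{depth}

\begin{document}
\title[Poincar\'e series of parameter ideals]{On the Poincar\'e series of parameter ideals and a question of Katz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_1,\ldots,x_d$ be a system of parameters of a Noetherian local ring $R$. D. Katz asked whether the Poincar\'e series of $R/(x_1^n,\ldots,x_d^n)$ behaves uniformly for large $n$. We prove that it is eventually constant if $R$ is generalized Cohen-Macaulay or if the system of parameters is $p$-standard. In general the answer is negative: already in dimension two these series can be pairwise distinct. For rings of polynomial type one we determine the uniformity that remains. The series is eventually periodic if the residue field is algebraic over a finite field. Each Betti number is eventually periodic in residue characteristic zero, and is $p$-automatic in residue characteristic $p$.
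\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(R,\fm,k)$ is a Noetherian local ring of dimension $d>0$. The Betti numbers of a finitely generated $R$-module $M$ are denoted by $\beta_i(M)$, and $P_M(t)=\sum_i\beta_i(M)t^i$ is its Poincar\'e series. For a system of parameters $\ux=x_1,\ldots,x_d$ we put $\ux^n=x_1^n,\ldots,x_d^n$.

If $R$ is Cohen-Macaulay, then the Koszul complex resolves $R/(\ux)$, and $P_{R/(\ux)}(t)=(1+t)^d$ for every $\ux$. Otherwise $R/(\ux)$ has infinite projective dimension, and its Betti numbers may vary with $\ux$. The following question appears in the 1995 thesis of Lai \cite{Lai95}, who attributes it to D. Katz; see \cite[Introduction]{Ra08}.

\medskip
\noindent{\bf Katz's question.} {\it Does the Poincar\'e series of $R/(\ux^n)$ behave uniformly for $n\gg0$?}
\medskip

As in \cite{Lai95,Ra08}, a positive answer means that the series is eventually independent of $n$. This is easy for $d=1$. Lai proved it when $d=2$, $\depth R=1$ and $H^1_\fm(R)$ is finitely generated. Rahmati \cite{Ra08} treated rings with $\depth R\ge d-1$ for which $H=H^{d-1}_\fm(R)$ is finitely generated. For parameter ideals $\fq$ in a high power of $\fm$ he showed that
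$$\Omega^{d+1}(R/\fq)\cong\Omega^{d-1}(H)\quad\text{and}\quad P_{R/\fq}(t)=(1+t)^d+t^2P_H(t).$$
His proof of the second formula assumes the canonical element conjecture, which has since been proved by Andr\'e \cite{An18}. As far as we know, no other cases have been settled. The aim of this paper is to answer Katz's question.

Recall that $R$ is {\it generalized Cohen-Macaulay} if $H^i_\fm(R)$ has finite length for all $i<d$. Equivalently, the ideal $\fa(R)=\prod_{i<d}\Ann H^i_\fm(R)$ contains a power of $\fm$. When several of these modules are non-zero, the resolution of $R/\fq$ is described by complexes. For $1\le j\le d$ let $C_j$ be the truncation of $\RG(R)$ that retains $H^0_\fm(R),\ldots,H^{j-1}_\fm(R)$. Our first result gives a positive answer for all generalized Cohen-Macaulay rings.

\begin{theorem}\label{A}
Let $R$ be generalized Cohen-Macaulay and let $\fq\subseteq\fa(R)$ be a parameter ideal. Then
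$$P_{R/\fq}(t)=(1+t)^d+\sum_{j=1}^d\binom dj t^{j+1}P_{C_j}(t),\qquad
\Omega^{d+1}(R/\fq)\cong\bigoplus_{j=1}^d\Omega^{d-j}(C_j)^{\binom dj}.$$
If $R$ is Buchsbaum, these formulas hold for every parameter ideal.
\end{theorem}

If $\depth R\ge d-1$, only the term $j=d$ survives, and we recover the theorems of Lai and Rahmati.

For more general rings we first consider the {\it $p$-standard} systems of parameters of Cuong \cite{C95}. They exist whenever $R$ is a quotient of a Cohen-Macaulay local ring. For them the answer is again positive, with no restriction on the non-Cohen-Macaulay locus.

\begin{theorem}\label{B}
The Poincar\'e series of $R/(x_1^{n_1},\ldots,x_d^{n_d})$ is the same for all $p$-standard systems of parameters $\ux$ and all $n_1,\ldots,n_d\ge2$.
\end{theorem}

The same is true of Bass series, and for any finitely generated module in place of $R$. For the zeroth Bass number, that is, the index of reducibility, such an invariance was proved by Cuong and Quy \cite{CQ20}.

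Without a hypothesis on $R$ or on $\ux$, Katz's question has a negative answer.

\begin{theorem}\label{C}
Let $k$ be a field.
\begin{enumerate}[\rm(i)]
\item There are a complete local domain $R$ of dimension three with residue field $k$, and a system of parameters $\ux$, such that for $n\ge2$ the number $\beta_2(R/(\ux^n))$ is $4$ if $3$ divides $n$, and is $5$ otherwise.
\item If $k$ is not algebraic over a finite field, there are a complete local ring $R$ of dimension two and depth one with residue field $k$, and a system of parameters $\ux$, such that the series $P_{R/(\ux^n)}(t)$, $n\ge4$, are pairwise distinct.
\end{enumerate}
\end{theorem}

Both dimensions are minimal, since rings of dimension one and complete domains of dimension two are generalized Cohen-Macaulay. The distance from that class is measured by the {\it polynomial type} $p(R)=\dim\widehat R/\fa(\widehat R)$ of \cite{C92}. Generalized Cohen-Macaulay means $p(R)\le0$, and the rings of Theorem \ref{C} have $p(R)=1$. Our last main result shows that such rings still have a uniform behaviour, which depends on the residue field. A function of $n$ is called {\it $p$-automatic} if a finite automaton computes it from the base $p$ digits of $n$.

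\begin{theorem}\label{D}
Suppose that $p(R)\le1$, and let $\ux$ be any system of parameters.
\begin{enumerate}[\rm(i)]
\item If $k$ is algebraic over a finite field, then $P_{R/(\ux^n)}(t)$ is eventually periodic in $n$.
\item If $\operatorname{char}k=0$, there is $w\ge1$ such that each function $n\mapsto\beta_i(R/(\ux^n))$ is eventually periodic with period $w$.
\item If $\operatorname{char}k=p>0$, then each function $n\mapsto\beta_i(R/(\ux^n))$ is $p$-automatic.
\end{enumerate}
\end{theorem}

By Theorem \ref{C} (ii), statement (i) fails for every other field. It also fails for $p(R)=2$, and in (iii) one cannot replace ``$p$-automatic'' by ``eventually periodic''. Finally, the Betti numbers of parameter ideals are bounded when $p(R)\le2$, while $\beta_2(R/(\ux^n))$ can tend to infinity when $p(R)=3$.

Section 2 fixes notation and relates the resolution of $R/(\ux)$ to local cohomology. In Section 3 we split the Koszul complex and deduce Theorem \ref{A}. Theorem \ref{B} is proved in Section 4 (see Corollary \ref{pstd}). Section 5 is devoted to Theorem \ref{D}. Its main step is Lemma \ref{key}, which removes a high power of a common factor from a Koszul complex and so reduces the problem to zeros of linear recurrences. Section 6 contains the proof of Theorem \ref{C} and the other examples.

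\section{Preliminaries}
We begin with conventions on complexes.

\begin{notation}
\begin{enumerate}[(i)]
\item Complexes are indexed homologically, $X[1]_i=X_{i-1}$, and $D(R)$ is the derived category. We write $\tau_{\ge j}X$ for the subcomplex $\cdots\to X_{j+1}\to\Ker\partial_j\to0$. Thus $C_j=\tau_{\ge1-j}\RG(R)$. We put $C=C_d$.
\item $K(\ux)$ is the Koszul complex on $\ux$, and $K(\ux;X)=K(\ux)\otimes X$.
\item A complex $X$ is {\it finite} if its total homology is finitely generated. It then has a minimal free resolution $F$, unique up to isomorphism. We set $\beta_i(X)=\operatorname{rank}F_i$, $P_X(t)=\sum_i\beta_i(X)t^i$ and $\Omega^i(X)=\Coker(F_{i+1}\to F_i)$. These are taken over $R$ unless a superscript indicates another ring.
\end{enumerate}
\end{notation}

\begin{definition}
Let $M$ be a finitely generated $R$-module of dimension $r>0$. Put $\fa(M)=\prod_{i<r}\Ann H^i_\fm(M)$ and
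$$\fb(M)=\bigcap_{\ux,\,i}\Ann\big(0:_{M/(x_1,\ldots,x_{i-1})M}x_i\big),$$
where $\ux$ ranges over the systems of parameters of $M$ and $1\le i\le r$. A system of parameters is {\it $p$-standard} if $x_i\in\fa(M/(x_{i+1},\ldots,x_r)M)$ for all $i$.
\end{definition}

\begin{remark}\label{facts}
We use the following facts.
\begin{enumerate}[(i)]
\item $\fa(M)\subseteq\fb(M)$ \cite[Satz 2.4.5]{Sch82}.
\item If $r=1$, then $\fb(M)=\Ann H^0_\fm(M)$. If $r>1$ and $z$ is a parameter element of $M$, then $\fb(M)\subseteq\fb(M/zM)$. Both follow from the definition.
\item If $\ux$ is $p$-standard, then $\ell(M/(x_1^{n_1},\ldots,x_r^{n_r})M)$ is given by a polynomial for all $n_1,\ldots,n_r\ge1$ \cite[Theorem 2.6]{C95}. Moreover $x_1^{n_1},\ldots,x_r^{n_r}$ is $p$-standard whenever $n_i\ge i$ for all $i$ \cite[Section 3]{CC07}.
\item If $R$ is a quotient of a Cohen-Macaulay local ring, then $M$ has a $p$-standard system of parameters \cite[Theorem 1.3]{CC17}.
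\end{enumerate}
\end{remark}

The next lemma rests on Roberts' form of the canonical element theorem; see \cite[(1.6)]{AI05}. Rahmati used that theorem in the same way for rings of depth at least $d-1$.

\begin{lemma}\label{CE}
For every system of parameters $\ux$ of $R$ we have
$$P_{R/(\ux)}(t)=(1+t)^d+tP_{\tau_{\ge1}K(\ux)}(t),\qquad \Omega^{d+1}(R/(\ux))\cong\Omega^d(\tau_{\ge1}K(\ux)).$$
\end{lemma}

\begin{proof}
Let $K=K(\ux)$, let $F$ be the minimal free resolution of $R/(\ux)$, and let $\varphi:K\to F$ lift the identity of $R/(\ux)$. By \cite{An18} there is a module $B$ with $B\ne\fm B$ on which $\ux$ is a regular sequence. Choose $b\in B\setminus\fm B$. As $K\otimes B$ is acyclic, the map $R/(\ux)\to B/(\ux)B$, $1\mapsto b$, lifts to $\psi:F\to K\otimes B$, and $\psi\varphi$ is homotopic to $e\mapsto e\otimes b$. Modulo $\fm$ the differentials vanish, so these two maps become equal. The second is injective modulo $\fm$. Hence $\varphi$ is a split injection in each degree.

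It follows that $F/\varphi(K)$ is a minimal free resolution of the cone of $K\to R/(\ux)$. This cone is $(\tau_{\ge1}K)[1]$. Both formulas follow, since $K_i=0$ for $i>d$.
\end{proof}

The following comparison is standard in the theory of Buchsbaum rings; compare \cite{Sch82b,BMS18}.

\begin{lemma}\label{trunc}
For every system of parameters $\ux$ of $R$ we have $\tau_{\ge1}K(\ux)\cong\tau_{\ge1}K(\ux;C)$ in $D(R)$.
\end{lemma}

\begin{proof}
Tensor the triangle $C\to\RG(R)\to H^d_\fm(R)[-d]\to$ with $K(\ux)$. The middle term becomes $K(\ux)$, because this complex has homology of finite length. The third term has no homology in positive degrees. Thus $K(\ux;C)\to K(\ux)$ is bijective on $H_i$ for all $i\ge1$.
\end{proof}

We also need two theorems on linear recurrences.

\begin{theorem}\label{SML}
\begin{enumerate}[\rm(i)]
\item {\rm(Skolem-Mahler-Lech \cite{Le53})} Let $f(n)=\sum_\lambda g_\lambda(n)\lambda^n$ be a finite sum over a field of characteristic zero, where the $g_\lambda$ are polynomials and the $\lambda$ lie in a torsion-free multiplicative group. Then $f$ is identically zero or has finitely many zeros in $\mathbb N$.
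\item {\rm(Derksen \cite{De07})} The set of zeros of a linear recurrence sequence over a field of characteristic $p>0$ is $p$-automatic.
\end{enumerate}
\end{theorem}

Finite sets are $p$-automatic, and so are Boolean combinations of $p$-automatic sets.

\section{The splitting of Koszul complexes}
In this section we prove Theorem \ref{A}. Cuong and Quy \cite{CQ11} showed that the local cohomology of $R/xR$ splits when $R$ is generalized Cohen-Macaulay and $x$ is a parameter in a high power of $\fm$. We need a splitting at the level of complexes, which is governed by the ideal
$$\fc(R)=\{a\in R\mid a\cdot\mathrm{id}_C=0\text{ in }D(R)\}.$$

\begin{lemma}\label{ann}
We have $\fa(R)\subseteq\fc(R)$. If $R$ is Buchsbaum, then $\fm\subseteq\fc(R)$.
\end{lemma}

\begin{proof}
We have $C_1=H^0_\fm(R)$ and triangles $C_j\to C_{j+1}\to H^j_\fm(R)[-j]\to$. If $a'$ kills $H^j_\fm(R)$, then multiplication by $a'$ on $C_{j+1}$ factors through $C_j$. So if $a$ kills $C_j$, then $aa'$ kills $C_{j+1}$. This gives the first inclusion. The second follows from Schenzel's theorem that, for a Buchsbaum ring, $C$ is isomorphic in $D(R)$ to a complex of $k$-vector spaces \cite[Theorem 2.3]{Sch82b}.
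\end{proof}

\begin{theorem}\label{split}
Let $\ux$ be a system of parameters contained in $\fc(R)$. Then in $D(R)$
$$\tau_{\ge1}K(\ux)\cong\bigoplus_{j=1}^dC_j[j]^{\binom dj}.$$
\end{theorem}

\begin{proof}
The complex $K(x_i;C)$ is the cone of a zero morphism of $D(R)$, so it is isomorphic to $C\oplus C[1]$. Tensoring with a Koszul complex is an additive functor on $D(R)$ that commutes with shifts. By induction we get $K(\ux;C)\cong\bigoplus_{j=0}^dC[j]^{\binom dj}$. Now $\tau_{\ge1}C=0$, and $\tau_{\ge1}(C[j])\cong C_j[j]$ for $1\le j\le d$. It remains to apply Lemma \ref{trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{ann}, Theorem \ref{split} applies to a system of parameters generating $\fq$. Substitute it in Lemma \ref{CE}, using $P_{X[j]}(t)=t^jP_X(t)$ and $\Omega^d(X[j])=\Omega^{d-j}(X)$.
\end{proof}

In particular, suppose that $\fm^{n_i}H^i_\fm(R)=0$ for $i<d$. Then $P_{R/(\ux^n)}(t)$ is independent of $\ux$ and of $n$ once $n\ge n_0+\cdots+n_{d-1}$. For Buchsbaum rings the formulas involve only the residue field.

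\begin{corollary}
Let $R$ be Buchsbaum and put $h_i=\ell(H^i_\fm(R))$. For every parameter ideal $\fq$ we have
$$P_{R/\fq}(t)=(1+t)^d+P_k(t)\sum_{0\le i<j\le d}\binom djh_i\,t^{j-i+1},$$
and $\Omega^{d+1}(R/\fq)$ is the direct sum of the modules $\Omega^{d-j+i}(k)^{\binom djh_i}$ for $0\le i<j\le d$.
\end{corollary}

\begin{proof}
By Schenzel's theorem, $C_j\cong\bigoplus_{i<j}k^{h_i}[-i]$.
\end{proof}

\begin{example}
The ring $R=k[[a,b,c]]/(ac,bc,c^2)$ is Buchsbaum with $d=2$, $h_0=1$ and $h_1=0$, and $P_k(t)=1+3t+6t^2+\cdots$. Hence
$$P_{R/\fq}(t)=(1+t)^2+(2t^2+t^3)P_k(t)=1+2t+3t^2+7t^3+15t^4+\cdots$$
for all parameter ideals $\fq$. This agrees with the machine computation for $\fq=(a,b)$ in \cite[Section 1]{Ra08}.
\end{example}

\section{The stable Poincar\'e series}
In this section $M$ is a finitely generated $R$-module of dimension $r>0$. Let $I^M(t)=\sum_i\dim_k\Ext^i_R(k,M)t^i$ be its Bass series, and put $\Sigma(M)=(P_M(t),I^M(t))$. We shall change one parameter at a time, by means of the following lemma.

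\begin{lemma}\label{dim1}
Let $N$ be a finitely generated module of dimension one, and $x\in\fm\,\fb(N)$ a parameter element of $N$. Then $\Sigma(N/xN)$ does not depend on $x$.
\end{lemma}

\begin{proof}
Put $U=H^0_\fm(N)$ and $\overline N=N/U$. As $\fb(N)=\Ann U$, we have $0:_Nx=U$ and an exact sequence
$$0\to\overline N\xrightarrow{x}N\to N/xN\to0.$$
Each element of $\Ann U$ defines a homomorphism $\overline N\to N$. So the first map lies in $\fm\Hom_R(\overline N,N)$, and it induces zero on $\Tor^R(-,k)$ and on $\Ext_R(k,-)$. Therefore $P_{N/xN}=P_N+tP_{\overline N}$ and $I^{N/xN}=I^N+t^{-1}I^{\overline N}$.
\end{proof}

\begin{proposition}\label{poly}
Let $\ux$ be a system of parameters of $M$. Suppose that $\ell(M/(x_1^{n_1},\ldots,x_r^{n_r})M)$ is given by a polynomial for all $n_1,\ldots,n_r\ge c$, where $c\ge1$. Then $\Sigma(M/(x_1^{n_1},\ldots,x_r^{n_r})M)$ is constant for $n_1,\ldots,n_r\ge c+1$.
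\end{proposition}

\begin{proof}
Fix $i$ and exponents $n_j\ge c$ for $j\ne i$. The module $N=M/(x_j^{n_j}\mid j\ne i)M$ has dimension one, and
$$\ell(0:_Nx_i^n)=\ell(N/x_i^nN)-n\,e(x_i;N).$$
The right side is a polynomial for $n\ge c$, and the left side equals $\ell(H^0_\fm(N))$ for $n\gg0$. Hence $x_i^c$ kills $H^0_\fm(N)$. By Lemma \ref{dim1}, $\Sigma(N/x_i^nN)$ is constant for $n\ge c+1$. Now vary the exponents one after another.
\end{proof}

\begin{definition}
A system of parameters $\ux$ of $M$ is {\it deep} if $x_i\in\fm\,\fb(M/(x_{i+1},\ldots,x_r)M)$ for all $i$.
\end{definition}

The $C$-systems of parameters of \cite{CQ16}, defined by $x_i\in\fb(M/(x_{i+1},\ldots,x_r)M)^3$, are deep. The next proof uses the exchange argument of Cuong and Quy; see \cite[Section 4]{CQ16} and \cite[Theorem 3.2]{CQ20}.

\begin{theorem}\label{deep}
The pair $\Sigma(M/(\ux)M)$ is the same for all deep systems of parameters $\ux$ of $M$.
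\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=1$ being Lemma \ref{dim1}. Let $r>1$, and let $\ux$ and $\uy$ be deep. The modules $N=M/(x_2,\ldots,x_r)M$ and $N'=M/(y_2,\ldots,y_r)M$ have dimension one, so $\fm\,\fb(N)\cap\fm\,\fb(N')$ is $\fm$-primary. By prime avoidance this ideal contains a parameter element $z$ of both $N$ and $N'$. Lemma \ref{dim1} gives
$$\Sigma(M/(\ux)M)=\Sigma(N/zN),\qquad \Sigma(M/(\uy)M)=\Sigma(N'/zN').$$
For $i\ge2$ the element $z$ is a parameter element of $M/(x_{i+1},\ldots,x_r)M$. By Remark \ref{facts} (ii), $x_2,\ldots,x_r$ is therefore a deep system of parameters of $M/zM$. So is $y_2,\ldots,y_r$. The induction hypothesis for $M/zM$ yields $\Sigma(N/zN)=\Sigma(N'/zN')$.
\end{proof}

The case $M=R$ of the following corollary contains Theorem \ref{B}.

\begin{corollary}\label{pstd}
The Poincar\'e series and the Bass series of $M/(x_1^{n_1},\ldots,x_r^{n_r})M$ are the same for all $p$-standard systems of parameters $\ux$ of $M$ and all $n_1,\ldots,n_r\ge2$.
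\end{corollary}

\begin{proof}
By Remark \ref{facts} (iii) and Proposition \ref{poly}, we may take all exponents equal to $r+1$. If we lower the $i$-th exponent to $r$, the sequence is $p$-standard by Remark \ref{facts} (iii). Thus $x_i^r\in\fb(M/(x_{i+1}^{r+1},\ldots,x_r^{r+1})M)$ by Remark \ref{facts} (i). Hence $\ux^{r+1}$ is deep, and Theorem \ref{deep} applies.
\end{proof}

\section{Rings of small polynomial type}
We now turn to arbitrary systems of parameters. There is a flat local homomorphism $\widehat R\to R'$ such that $R'$ is complete, $\fm R'$ is its maximal ideal, and its residue field is the algebraic closure of $k$. This base change preserves Betti numbers and commutes with local cohomology. In particular it does not increase the polynomial type. So in this section we assume that $R$ is complete and $k$ is algebraically closed.

Let $\fa$ be an ideal. We use the standard fact that a finite complex with homology supported in $V(\fa)$ is isomorphic, in the derived category, to a bounded complex of finitely generated modules killed by a power of $\fa$. To see it, apply $\Gamma_\fa$ to an injective resolution, truncate, and pass to a finitely generated subcomplex with the same homology.

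\begin{lemma}\label{model}
There are a quotient ring $S$ of $R$ with $\dim S=p(R)$ and a bounded complex $L$ of finitely generated $S$-modules with the following property. For $\uz\in S^d$ put $Q(\uz)=P_{\tau_{\ge1}K(\uz;L)}(t)$, the Poincar\'e series being taken over $R$. Then
$$P_{R/(\ux)}(t)=(1+t)^d+t\,Q(\ux)$$
for every system of parameters $\ux$ of $R$.
\end{lemma}

\begin{proof}
Let $D$ be a normalized dualizing complex. The Matlis dual $C^\vee$ is a finite complex with homology supported in $V(\fa(R))$, and hence so is $\mathbf R\Hom_R(C^\vee,D)$. Represent the latter by a bounded complex $L$ of finitely generated modules over $S=R/\fa(R)^c$, for some $c\ge1$. Local duality gives $\RG(L)\cong C$. Since $K(\ux;L)$ has homology of finite length, it is isomorphic to $K(\ux;\RG(L))\cong K(\ux;C)$. Now apply Lemmas \ref{CE} and \ref{trunc}.
\end{proof}

We keep $S$, $L$ and $Q$, and let $F$ be the minimal free resolution of $k$ over $R$. In the next lemma it is important that the bound depends on $\us$ only through $e$.

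\begin{lemma}\label{key}
Let $y\in\fm$, and choose $b$ such that $y^b$ kills the $y$-power torsion of the homology of $L$. Let $\us\in S^d$ satisfy $y^e\in(\us)S$. Then $Q(y^m\us)$ is the same for all $m>b+e$.
\end{lemma}

\begin{proof}
Let $T$ be an indeterminate, and put $Y=K(T\us;S[T])\otimes_SL$ and $H=H_0(Y)$. Give degree $1$ to $T$, degree $j$ to the basis of $K_j$, and degree $0$ to $L$. Then $Y$ is a complex of graded $S[T]$-modules. Its component of degree $a$ is $\sigma_a\otimes_SL$, where $\sigma_a$ is the subcomplex $K_a\to\cdots\to K_0$ of $K=K(\us;S)$.

\smallskip
{\it Step 1. The $y$-power torsion of $H$ is killed by $y^{b+e}$.} Choose a homotopy $\eta$ on $K$ with $\partial\eta+\eta\partial=y^e$. Its components on $K_0,\ldots,K_{a-1}$ give a homotopy between multiplication by $y^e$ on $\sigma_a$ and the composite chain map
$$\sigma_a\xrightarrow{\ \eta\ }K_{a+1}[a]\xrightarrow{\ \partial\ }\sigma_a.$$
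So multiplication by $y^e$ on $H_0(\sigma_a\otimes L)$ factors through a direct sum of copies of $H_{-a}(L)$. The assertion follows.

\smallskip
{\it Step 2.} Put $G=0:_H(y^{b+e},T)$ and $f=T-y^m$, where $m>b+e$. We claim that $0:_Hf=G$. Clearly $fG=0$. Conversely, let $h=\sum h_a$ be killed by $f$, with $h_a$ of degree $a$. Then $y^mh_0=0$ and $y^mh_{a+1}=Th_a$. By induction each $h_a$ is $y$-power torsion. Step 1 gives $y^{b+e}h=0$, and hence $Th=0$.

Let $Y'\subseteq Y$ be the subcomplex that agrees with $Y$ in positive degrees, vanishes in negative degrees, and in degree $0$ consists of the cycles whose class lies in $G$. Let $\varepsilon:Y'\to G$ be the natural map. Neither $Y'$ nor $\varepsilon$ depends on $m$.

As $f$ is monic, it is a non-zerodivisor on the terms of $Y$. So $K(y^m\us;L)=Y/fY$ is quasi-isomorphic to $K(f;Y)$. Consider the exact sequences
$$0\to H_i(Y)/fH_i(Y)\to H_i(f;Y)\to0:_{H_{i-1}(Y)}f\to0$$
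and their analogues for $Y'$. By the claim, $K(f;Y')\to K(f;Y)$ is bijective on $H_i$ for $i\ge1$. Moreover $H_0(f;Y')=G$, and $K(f;Y')$ vanishes in negative degrees. Write elements of $K(f;Y')$ as pairs $(v,w)$, with differential $(v,w)\mapsto(\partial v+fw,-\partial w)$. We conclude that $(\tau_{\ge1}K(y^m\us;L))[1]$ is isomorphic in $D(R)$ to the cone of
$$K(f;Y')\to G,\qquad(v,w)\mapsto\varepsilon(v).$$

\smallskip
{\it Step 3.} Put $V=F\otimes_RY'$. By Step 2, the coefficients of $tQ(y^m\us)$ are the lengths of the homology modules of the cone of
$$K(T-y^m;V)\to F\otimes_RG,\qquad(v,w)\mapsto(1\otimes\varepsilon)(v).$$
Since $y\in\fm$, there is a homotopy $\xi$ on $F$ with $\partial\xi+\xi\partial=y$. It induces homotopies on $V$ and on $F\otimes G$ that commute with $T$ and with $1\otimes\varepsilon$. The formula
$$(v,w)\longmapsto(v-y^{m-1}\xi w,\;w)$$
defines an isomorphism of complexes $K(T-y^m;V)\to K(T;V)$. It is compatible with the maps to $F\otimes G$, because $y^{m-1}G=0$. Hence our cone is isomorphic to that of $K(T;V)\to F\otimes G$, which does not involve $m$.
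\end{proof}

When $S$ has dimension one, the powers of a system of parameters take the form required by Lemma \ref{key}.

\begin{lemma}\label{rec}
Suppose that $\dim S=1$, and let $\ux$ be a system of parameters of $R$. There are a parameter element $y\in\fm$ of $S$, integers $r,e$, and sequences $(s_j(n))_{n\ge0}$ in $S$ for $1\le j\le d$, such that
\begin{enumerate}[\rm(i)]
\item each $s_j(n)$ satisfies a linear recurrence with constant coefficients in $S$;
\item $x_j^n=y^{n-r}s_j(n)$ in $S$ for $n\gg0$;
\item $y^e\in(s_1(n),\ldots,s_d(n))S$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $k$ is infinite, some $y\in(\ux)$ generates a reduction of $(\ux)S$. So there are equations $x_j^r=\sum_{l=1}^ra_{jl}y^lx_j^{r-l}$ in $S$. Define
$$s_j(n)=y^{r-n}x_j^n\quad(n<r),\qquad s_j(n)=\sum_{l=1}^ra_{jl}s_j(n-l)\quad(n\ge r).$$
By induction $y^ns_j(n)=y^rx_j^n$. Thus $x_j^n-y^{n-r}s_j(n)$ lies in $H^0_\fm(S)\cap\fm^{n-r}S$, which is zero for $n\gg0$.

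Let $\overline S=S/H^0_\fm(S)\subseteq S[1/y]$ and $u_j=x_j/y$. The ring $S'=\overline S[u_1,\ldots,u_d]$ is finite over $\overline S$, so $y^cS'\subseteq\overline S$ for some $c$. Since $y\in(\ux)$, the $u_j$ generate the unit ideal of $S'$, and so do the $u_j^n$. The image of $s_j(n)$ in $S'$ is $y^ru_j^n$. Hence $y^{r+c}\in(s_1(n),\ldots,s_d(n))\overline S$. To obtain (iii), multiply by a power of $y$ that kills $H^0_\fm(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Theorem \ref{A} we may assume that $\dim S=1$. Take $y$, $e$ and $\us(n)=(s_1(n),\ldots,s_d(n))$ from Lemma \ref{rec}, and $b$ from Lemma \ref{key}. Put $m=b+e+1$ and $\uz(n)=y^m\us(n)$. Lemmas \ref{model}, \ref{key} and \ref{rec} give
\begin{equation}\label{red}
P_{R/(\ux^n)}(t)=(1+t)^d+t\,Q(\uz(n))\qquad\text{for }n\gg0.
\end{equation}

(i) The Artinian ring $S/y^{e+1}S$ has residue field algebraic over a finite field, so its finitely generated subrings are finite. Therefore $\us(n)$ is eventually periodic modulo $y^{e+1}$. Suppose that $\us(n')\equiv\us(n)$ modulo $y^{e+1}$. As $y^e\in(\us(n))$, we have $\us(n')=\us(n)(1+yE)$ for a square matrix $E$ over $S$. The matrix $1+yE$ is invertible, so the Koszul complexes on $\uz(n)$ and $\uz(n')$ are isomorphic. Now (i) follows from \eqref{red}.

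\smallskip
For (ii) and (iii) we first pass to modules of finite length. The complex $K(y^{m+e};L)$ is isomorphic in $D(S)$ to a bounded complex $L'$ of $S$-modules of finite length. Put $X=K(\uz(n);L)$ and $X'=K(\uz(n);L')$. Since $y^{m+e}\in(\uz(n))$, multiplication by $y^{m+e}$ on $X$ is null-homotopic. Thus $X'\cong X\oplus X[1]$, and
$$P_{\tau_{\ge j+1}X'}=P_{\tau_{\ge j+1}X}+tP_{\tau_{\ge j}X}\quad\text{for all }j.$$
Solving these equations we get
\begin{equation}\label{alt}
Q(\uz(n))=\sum_{j\ge2}(-1)^jt^{1-j}P_{\tau_{\ge j}X'}(t),
\end{equation}
where the number of terms is bounded independently of $n$.

The terms of $F\otimes X'$ have finite length and do not depend on $n$. Let $W=F\otimes\tau_{\ge j}X'$. An element of $F\otimes X'$ lies in $W$ exactly when its components in $F\otimes X'_l$ vanish for $l<j$ and its component in $F\otimes X'_j$ is killed by $1\otimes\partial$. So each term $W_i$, and each module of cycles $Z_i(W)$, is the kernel of a map
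$$\varphi_n=\varphi^{(0)}+\sum_{l=1}^ds_l(n)\varphi^{(l)}:U\to U'.$$
Here $U,U'$ are finite direct sums of terms of $L'$, and the $S$-linear maps $\varphi^{(l)}$ do not depend on $n$. We have
$$\ell(H_i(W))=\ell(Z_i(W))+\ell(Z_{i+1}(W))-\ell(W_{i+1})$$
and $\ell(\Ker\varphi_n)=\ell(U)-\ell(U')+\ell(\Coker\varphi_n)$. By \eqref{red} and \eqref{alt}, for $n\gg0$ each $\beta_i(R/(\ux^n))$ is a constant plus a fixed integral linear combination of finitely many functions $\ell(\Coker\varphi_n)$. It suffices to prove (ii) and (iii) for these functions, with one period $w$ in (ii).

Let $\mathcal O=k$ if $\operatorname{char}k=0$, and let $\mathcal O$ be the ring of Witt vectors of $k$ otherwise. Then $R$ is an $\mathcal O$-algebra with the same residue field. Choose $c$ with $y^cL'=0$. The recurrences of Lemma \ref{rec} define an endomorphism of the finite $\mathcal O$-module $(S/y^cS)^{dr}$ that sends $(s_j(n+l))_{j,\,0\le l<r}$ to $(s_j(n+1+l))_{j,\,0\le l<r}$. Lift it to a square matrix $A$ over $\mathcal O$. Each $\Coker\varphi_n$ then has a presentation matrix over $\mathcal O$, of fixed size, whose entries are fixed affine-linear functions of the entries of $A^n$. The matrix $A$ is the same for all the maps $\varphi_n$ considered.

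\smallskip
(ii) The length of $\Coker\varphi_n$ is determined by which minors of its presentation matrix vanish. Let $\Lambda\subseteq k^\times$ be generated by the non-zero eigenvalues of $A$, and let $w$ be the order of its torsion subgroup. For $n\gg0$ each minor has the form $\sum_{\lambda\in\Lambda}g_\lambda(n)\lambda^n$ with polynomials $g_\lambda$. The group $\Lambda^w$ is torsion-free. By Theorem \ref{SML} (i), on each residue class modulo $w$ the minor is eventually zero or eventually non-zero. This proves (ii).

\smallskip
(iii) The length of $\Coker\varphi_n$ is the least valuation of a maximal minor of its presentation matrix, and it is at most $\nu=\ell(U')$. So it is determined by which of the first $\nu$ Witt coordinates of these minors vanish. Square matrices of the size of $A$ over $\mathcal O/p^\nu\mathcal O$ form, in Witt coordinates, an affine algebraic monoid over $k$. Each coordinate of a minor equals $g(A^n)$ for a regular function $g$ on this monoid. There is a finite expansion $g(BB')=\sum_lg_l(B)g'_l(B')$, so the functions $B'\mapsto g(A^nB')$, $n\ge0$, span a finite-dimensional space. Hence $g(A^n)$ is a linear recurrence sequence over $k$. Now apply Theorem \ref{SML} (ii).
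\end{proof}

For polynomial type two we still have boundedness. For the index of reducibility, bounds of this kind were given by Goto and Suzuki \cite{GS84} for generalized Cohen-Macaulay rings, and by Quy \cite{Q13} for polynomial type one.

\begin{proposition}\label{bounded}
If $p(R)\le2$, then for each $i$ the numbers $\beta_i(R/\fq)$ are bounded as $\fq$ ranges over all parameter ideals.
\end{proposition}

\begin{proof}
The terms of $X=K(\ux;L)$ do not depend on $\ux$. By Lemma \ref{model} it suffices to bound the Betti numbers of $Z=\Ker(X_1\to X_0)$. Choose $y,z\in\fm$ with $S/(y,z)S$ Artinian. For a finitely generated $S$-module $W$ put $h_j(W)=\ell(H_j(y,z;W))$. Then
$$\beta_i(Z)\le\beta_i(K(y,z;Z))\le\sum_{j=0}^2h_j(Z)\beta_{i-j}(k).$$
The function $h_2$ does not increase on passing to submodules. Since $Z\subseteq X_1$ and $X_1/Z\subseteq X_0$, we get $h_2(Z)\le h_2(X_1)$ and $h_1(Z)\le h_1(X_1)+h_2(X_0)$. The Euler characteristic $\chi=h_0-h_1+h_2$ is additive and non-negative, so $h_0(Z)\le\chi(X_1)+h_1(Z)$. These bounds do not depend on $\ux$.
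\end{proof}

\section{Counterexamples}
In this section $k$ is again an arbitrary field. We first construct domains whose second Betti numbers are easy to compute.

Let $A=k[[x_1,\ldots,x_d]]$ with $d\ge3$, and let $I\subset A$ be generated by a regular sequence of length two. Adjoin $w$ with $w^2=x_1$, and put
$$R=A+Iw\subseteq k[[w,x_2,\ldots,x_d]].$$
This is a complete local domain with system of parameters $\ux$, and $R\cong A\oplus I$ as an $A$-module. Thus $\depth R=d-1$ and $H^{d-1}_\fm(R)\cong H^{d-2}_\fm(A/I)$ over $A$. In particular $p(R)=d-2$.

\begin{lemma}\label{beta2}
For this ring, $\beta_2(R/(\ux^n))=\binom d2+\dim_k\Soc\big(A/(I+(\ux^n))\big)$.
\end{lemma}

\begin{proof}
By Lemma \ref{CE}, $\beta_2(R/(\ux^n))-\binom d2$ is the minimal number of generators of $H=H_1(\ux^n;R)$. As $H_1(\ux^n;A)=0$, we have $H=H_1(\ux^n;Iw)$. Multiplication by $Iw$ sends this module into $H_1(\ux^n;A)=0$. So we may count generators over $A$. There
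$$H\cong\Tor_2^A(A/(\ux^n),A/I)\cong0:_{A/(\ux^n)}I.$$
Since $A/(\ux^n)$ is an Artinian Gorenstein ring, this is the Matlis dual of $A/(I+(\ux^n))$.
\end{proof}

By the Hilbert-Burch theorem, an Artinian quotient $k[[x_1,x_2]]/J$ has a socle of dimension $\mu(J)-1$, where $\mu$ is the minimal number of generators.

\begin{proof}[Proof of Theorem \ref{C} {\rm(i)}]
Take $d=3$ and $I=(x_3,g)$, where $g=x_1^2+x_1x_2+x_2^2$. For $n\ge2$ the socle in Lemma \ref{beta2} has the same dimension as the span of $x_1^n,x_2^n$ in $k[x_1,x_2]/(g)$. This is the dimension of the span of $1,u^n$ in $k[u]/(u^2+u+1)$. It is $1$ if $3$ divides $n$, and $2$ otherwise.
\end{proof}

The second part uses an Artinian ring of Jorgensen and \c Sega. Let $\alpha\in k$ have infinite multiplicative order, and let $B$ be the quotient of $k[u_1,u_2,u_3,u_4]$ by the quadrics
$$u_1^2,\ \ u_4^2,\ \ u_2u_3,\ \ u_1u_2+\alpha u_2u_4,\ \ u_1u_3+u_3u_4,\ \ u_1u_2+u_3^2,\ \ u_1u_3-u_2^2.$$
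It is a local ring of length $8$. For $n\ge1$ put
$$M_n=\Coker\begin{pmatrix}u_1&\alpha^nu_2\\u_3&u_4\end{pmatrix}.$$
The minimal free resolution of $M_n$ computed in \cite[Section 1]{JS06} shows that
\begin{equation}\label{JS}
\beta_i^B(M_n)=2\quad\text{for }0\le i\le n+1,\qquad\beta^B_{n+2}(M_n)=3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C} {\rm(ii)}]
Let $A=B[[x_1,x_2]]$, a Cohen-Macaulay ring of dimension two. We build one $A$-module $N$ such that $M_n$ occurs in $N/(\ux^n)N$ for every $n$. Put $N_0=B^2$, $N_i=B^4$ for $i\ge1$, and $N=\prod_{i\ge0}N_i$. Define
$$\theta_1=\mathrm{diag}(1,0,1,1),\qquad\theta_2=\mathrm{diag}(0,1,\alpha,1),$$
$$\iota:B^2\to B^4,\qquad\iota(e,e')=(e',\ e,\ u_1e+u_2e',\ u_3e+u_4e').$$
Let $x_j$ act as $\theta_j\iota:N_0\to N_1$, and as $\theta_j:N_i\to N_{i+1}$ for $i\ge1$. These actions commute. The $A$-module $N$ is generated by $N_0$ and $N_1$ and has dimension one. No non-zero element of $N$ is killed by both $x_1$ and $x_2$, so $\depth N=1$. Hence the idealization $R=A\ltimes N$ has dimension two, depth one and polynomial type one, and $\ux=x_1,x_2$ is a system of parameters.

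Put $H^{(n)}=H_1(\ux^n;N)$. Since $\ux^n$ is regular on $A$, the only higher Koszul homology of $R$ is $H_1(\ux^n;R)=H^{(n)}$, on which $R$ acts through $A$. The ring $A$ is an algebra retract of $R$. So $P^R_W=P^A_WP^R_A$ for every finitely generated $A$-module $W$, by Herzog's theorem \cite{H77}. Lemma \ref{CE} gives
$$P_{R/(\ux^n)}(t)=(1+t)^2+t^2P^A_{H^{(n)}}(t)\,P^R_A(t).$$
It remains to show that the series $P^A_{H^{(n)}}(t)$, $n\ge4$, are pairwise distinct.

The submodule $(\ux^n)N$ is zero in degrees less than $n$, and contains $N_i$ for $i>n$. In degree $n$ it is generated by the four vectors
$$(1,0,u_2,u_4),\quad(0,1,\alpha^nu_1,u_3),\quad(0,0,u_1,u_3),\quad(0,0,\alpha^nu_2,u_4).$$
The first two eliminate the first two coordinates, so the quotient in degree $n$ is $M_n$. We obtain an exact sequence of $A$-modules
\begin{equation}\label{ses}
0\to M_n\to N/(\ux^n)N\to N/N_{\ge n}\to0,
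\end{equation}
where $x_1$ and $x_2$ kill $M_n$.

The modules $N$ and $N/N_{\ge n}$ are flat over $B$, and $A\otimes_Bk$ is regular of dimension two. Hence they have projective dimension at most two over $A$. In particular $\beta^A_i(K(\ux^n;N))=0$ for $i>4$. The triangle $H^{(n)}[1]\to K(\ux^n;N)\to N/(\ux^n)N\to$ and the sequence \eqref{ses} now give
$$\beta^A_i(H^{(n)})=\beta^A_{i+2}(N/(\ux^n)N)=\beta^A_{i+2}(M_n)\qquad\text{for }i\ge4.$$
Finally $P^A_{M_n}(t)=(1+t)^2P^B_{M_n}(t)$. By \eqref{JS}, for $n\ge4$ we have $\beta_i^A(H^{(n)})=8$ when $4\le i<n$, and $\beta_n^A(H^{(n)})=9$. So for $4\le n<n'$ the series of $H^{(n)}$ and $H^{(n')}$ differ in degree $n$.
\end{proof}

The remaining examples show the limits of Theorem \ref{D} and Proposition \ref{bounded}. All three are domains $A+Iw$ as in Lemma \ref{beta2}.

\begin{example}
Let $k=\mathbb F_p(u)$, $d=3$ and $I=(x_3-x_1-ux_2,\ x_1x_2(x_1-x_2))$, so that $p(R)=1$. For $n\ge3$, evaluation at $(x_1,x_2)=(1,0),(0,1),(1,1)$ identifies the forms of degree $n$ modulo $I$ with $k^3$. The powers $x_1^n,x_2^n,x_3^n$ become
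$$(1,0,1),\qquad(0,1,1),\qquad(1,u^n,(1+u)^n).$$
These are dependent exactly when $(1+u)^n=1+u^n$, that is, when $n$ is a power of $p$. Thus $\beta_2(R/(\ux^n))$ is $5$ if $n$ is a power of $p$, and $6$ otherwise. This function is $p$-automatic but not eventually periodic.
\end{example}

\begin{example}
Let $k=\mathbb F_p$, $d=4$ and $I=(x_4,\ x_1+x_2+x_3)$, so that $p(R)=2$. The ideal $(x_1^n,x_2^n,(x_1+x_2)^n)$ has two minimal generators if $n$ is a power of $p$, and three otherwise. Accordingly $\beta_2(R/(\ux^n))$ is $7$ or $8$. So Theorem \ref{D} (i) does not extend to polynomial type two.
\end{example}

\begin{example}
Let $\operatorname{char}k=0$, $d=5$ and $I=(x_5,\ x_1+\cdots+x_4)$, so that $p(R)=3$. The algebra $E=k[x_1,\ldots,x_4]/(x_1^n,\ldots,x_4^n)$ has the hard Lefschetz property with respect to $x_1+\cdots+x_4$ \cite{St80}. Hence $A/(I+(\ux^n))$ vanishes in degree $2n-1$, and in degree $2n-2$ it has dimension
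$$\dim_kE_{2n-2}-\dim_kE_{2n-3}=\binom{2n}2-4\binom n2=n.$$
Therefore $\beta_2(R/(\ux^n))\ge n+10$, and Proposition \ref{bounded} does not extend to polynomial type three. For unbounded index of reducibility, compare \cite[Example 3.9]{GS84}.
\end{example}

We do not know whether Theorem \ref{D} (ii) extends by one step.

\begin{question}
Suppose that $p(R)=2$ and $\operatorname{char}k=0$. Is each function $n\mapsto\beta_i(R/(\ux^n))$ eventually periodic, for every system of parameters $\ux$?
\end{question}

\end{document}
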